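# A short proof of the classification of $\mathcal M_{k,k}$ and $\mathcal M_{k+1,k}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $g\ge2$, let $\mathcal M_{g,k}$ be the set of homeomorphism types of compact connected orientable 3-manifolds whose boundary consists of a genus $g$ surface and $k$ tori, and whose smallest ideal triangulation has $g+k$ tetrahedra. Write $D_n$ for the dihedral group of order $2n$.

We prove the main result of Ekanayake, Forester and Miller [EFM], the classification for $g=k$ and $g=k+1$, together with the isometry groups. These are their statements 1.1–1.5.

**Theorem A.** *Let $k\ge2$. The set $\mathcal M_{k,k}$ is empty for odd $k$ and has exactly one element for even $k$. That manifold has isometry group $D_{3k}$, with orientation-preserving subgroup $D_{3k/2}$.*

**Theorem B.** *Let $k\ge1$. The boundary tori of each $M\in\mathcal M_{k+1,k}$ have a partition into two sets, one possibly empty, that is respected by all homeomorphisms. The sizes of these sets define a bijection*
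$$\mathcal M_{k+1,k}\longrightarrow\{(i,j): 0\le i\le j,\ i+j=k,\ i,j\text{ not both even}\}.$$
*The isometry group of $M$ is trivial if $i\ne j$, and is $\mathbb Z/2$ if $i=j$.*

In particular, $|\mathcal M_{k+1,k}|$ is $(k+1)/2$ for odd $k$ and $\lceil k/4\rceil$ for even $k$.

### Previous work

Frigerio, Martelli and Petronio [FMP] introduced $\mathcal M_{g,k}$, found the structure of its minimal triangulations, and determined when it is nonempty. The only earlier proof of Theorems A and B that I know is that of [EFM].

That proof arranges the cusps in chains. For Theorem B it reduces to four candidates for each $(i,j)$ and constructs a Klein four-group action on them by inverting and reflecting chains. It then proves that the action is free by analysing diagrams of the large 2-cell of the dual spine.

### What is new

I keep three ideas from [EFM]: chains and the effect of their parity, the edge count in Step 2 of §4, and the dihedral action around the compact edge. The simplifications are these.

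* The symmetry of a cusp is used to replace a whole chain by its length and one map between triangles.
* For $g=k+1$, the two resulting maps are encoded by **two functions between two-element sets**. One function must be constant, and this gives canonical names to the vertices of the remaining tetrahedron. Uniqueness and the isometry group follow at once. The four candidates, the group action and the spine are not needed.
* For $g=k$, a labelling by $\mathbb Z/3k$ exhibits the isometries as the maps $n\mapsto\pm n+d$.

The same description gives a short proof of the Dehn filling theorem of [EFM] (§5). Their separate computation of arithmetic invariants is not treated here.

### The external input

Like [EFM], we use the following published theorem.

**Theorem** ([FMP, Theorem 1.2]). *Each $M\in\mathcal M_{g,k}$, with its tori removed, has a complete finite-volume hyperbolic structure with geodesic boundary. It has a unique ideal triangulation $\mathcal T_M$ with $g+k$ tetrahedra, and this is its canonical Kojima decomposition.*

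The Kojima decomposition is a geodesic decomposition determined by the metric. Mostow–Prasad rigidity therefore gives the standard consequence:

**(R)** A homeomorphism $M\to M'$ induces a combinatorial isomorphism $\mathcal T_M\to\mathcal T_{M'}$ with the same effect on boundary components, and $\operatorname{Isom}(M)\cong\operatorname{Aut}(\mathcal T_M)$.

This says nothing about which triangulations occur. We use it only to turn combinatorial invariants into topological ones, and automorphisms into isometries. All the combinatorics is proved below.

## 2. Blocks and chains

A face pairing of tetrahedra is *orientable* if the tetrahedra can be oriented so that every gluing reverses boundary orientations. As usual, truncating the vertices then gives a compact orientable 3-manifold. A gluing of two triangles can be specified by a bijection of their vertices or, equivalently, of their sides.

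### Blocks

There is only one way to make a torus from two triangles: join them into a quadrilateral and identify opposite sides. Call this triangulated torus $T$. It is the equilateral tiling of the plane modulo its translations. Each of its three edges is a side of each triangle exactly once.

A **block** is the cone on $T$. It consists of two tetrahedra and has two free faces, its **bases**. The three edges of $T$ are its **horizontal edges**. It has one further edge, which ends at the apex.

Reflections in the altitudes of a triangle preserve both triangles of $T$ and generate all permutations of its edges. The half-turn about the vertex exchanges the triangles, preserves each edge, and preserves orientation. An automorphism preserving each triangle and each edge is trivial. Hence:

**(S)** Any permutation of the horizontal edges of a block, together with any permutation of its bases, is realised by a unique automorphism. This automorphism preserves orientation exactly when the edge permutation is even.

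An **assembly** is a connected complex made from blocks and additional *plain* tetrahedra by pairing all their free faces. All edges of plain tetrahedra are also called horizontal.

The next lemma is essentially [FMP, §2]. We include the counting proof.

**Lemma 1.** *For $g\ge2$, the minimal triangulations of the manifolds in $\mathcal M_{g,k}$ are exactly the orientable assemblies of $k$ blocks and $g-k$ plain tetrahedra in which all horizontal edges are identified to one edge.*

*Proof.* Consider an ideal triangulation, with $t$ tetrahedra and $e$ edges, of a connected orientable manifold bounded by a genus $g$ surface and $k$ tori. The boundary has $2e$ vertices, $6t$ edges and $4t$ triangles, so
$$t=g-1+e.\tag{1}$$
The 1-skeleton $\Gamma$ is a connected graph with $k+1$ vertices, one for each boundary component. The edges of any tetrahedron either include a loop or form a complete graph $K_4$. Thus $\Gamma$ is not a tree, so $e\ge k+1$ and $t\ge g+k$.

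Suppose $t=g+k$. Then $\Gamma$ has only one cycle, so it is a tree with one loop attached, at a vertex $v$. The boundary of each triangle is a closed walk of odd length and must use the loop. Hence each tetrahedron has at most one corner away from $v$.

Each vertex $w\ne v$ therefore meets just one edge, which joins it to $v$. So the link of $w$ has one vertex, and has $4h-2$ triangles if its genus is $h$. If $v$ corresponded to a torus, we would get
$$t\ge(4g-2)+2(k-1)>g+k.$$
Thus $v$ corresponds to the genus $g$ surface. The two tetrahedra at each other vertex form a block, and every horizontal edge is the loop.

Conversely, an assembly as in the statement has $g+k$ tetrahedra and $k+1$ edges. Its horizontal edge forms all three sides of a triangle, so it is a loop. There is thus just one vertex besides the $k$ apexes, and its link has genus $g$ by (1). The bound $t\ge g+k$ shows that the triangulation is minimal. ∎

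### Chains

A **chain** of length $m$ is a row of $m$ blocks, each glued to the next along a base. Colour the horizontal edges of the first block bijectively by $\mathbb Z/3$, and propagate the colours through the gluings. Then the following hold.

**(C1)** Two coloured chains of equal length are isomorphic, preserving colours and taking a prescribed end to a prescribed end. To see this, apply (S) block by block.

**(C2)** A chain has three horizontal edges, one of each colour.

**(C3)** The cyclic order of the colours orients each base, and so gives it a normal direction once the chain is oriented. These normals point alternately forwards and backwards along the chain. Indeed, by (S) the colour-preserving exchange of the bases of a block preserves orientation, so its two normals both point in or both point out.

## 3. Proof of Theorem A

**Classification.** An assembly of $k$ blocks alone is a chain with its two ends glued together by a permutation $\sigma$ of the colours. By (C2), it has one horizontal edge exactly when $\sigma$ is a 3-cycle. After renaming the colours, we then have $\sigma(c)=c+1$. By (C1), there is exactly one such assembly.

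Since $\sigma$ preserves the cyclic order, this assembly is orientable exactly when the normals at the two ends point the same way along the chain. By (C3), this means that $k$ is even. Lemma 1 now gives the classification.

**Isometries.** Let $k$ be even, and number the blocks $0,\dots,k-1$ from left to right. Give the edge of colour $c$ in block $r$ the label $r+kc\in\mathbb Z/3k$. The blocks correspond to the residue classes modulo $k$, and all the gluings follow one rule:

> Side $n$ of a right base is glued to side $n+1$ of a left base.

An automorphism therefore acts on the labels as a symmetry $n\mapsto\pm n+d$ of a $3k$-cycle. It keeps left and right if the sign is $+$, and exchanges them if the sign is $-$. Conversely, by (S) each such symmetry is realised uniquely on the blocks, and the resulting maps respect the gluing rule. By (R), the isometry group is $D_{3k}$.

The map $n\mapsto-n$ preserves block $0$ and transposes two of its horizontal edges, so it reverses orientation. The map $n\mapsto1-n$ reflects the right base of block $0$ and exchanges the two tetrahedra adjacent to that base, so it preserves orientation. These two maps generate $D_{3k}$. The orientation-preserving subgroup is therefore generated by $n\mapsto1-n$ and $n\mapsto n+2$, and is $D_{3k/2}$. ∎

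## 4. Proof of Theorem B

Now there is one plain tetrahedron $\Delta$. Each block has two bases and the assembly is connected. So the blocks form two chains, of lengths $i$ and $j$ with $i+j=k$, which join the faces of $\Delta$ in pairs. Length zero means a direct gluing. For now we do not assume $i\le j$.

The two chains partition the tori. By (R), homeomorphisms respect this partition. It remains to determine which lengths occur, to show that they determine the assembly, and to find its automorphisms.

### Step 1. Erase the blocks

A chain of length $m$ joining faces $F,F'$ of $\Delta$ defines a map $f:F\to F'$, which matches sides of the same colour. For $m=0$, let $f$ be the gluing itself.

Every pair $(m,f)$ occurs, and by (C1) it determines the chain and its attachment to $\Delta$. By (C2), we may count horizontal edges using $f$ in place of the chain.

By (C3), the orientation of $\Delta$ extends over the chain exactly when $f$ reverses boundary orientations for even $m$, or preserves them for odd $m$. If we extend $f$ to a permutation of the four vertices of $\Delta$, this condition reads
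$$\operatorname{sgn}f=(-1)^{m+1}.\tag{2}$$

### Step 2. Encode each map by a function

The two faces joined by the chain of length $i$ share an edge $X=\{x,x'\}$. The other two faces share the opposite edge $Y=\{y,y'\}$.

Consider the map $f:xx'y\to xx'y'$ of the first chain. If $f(y)=y'$, then $X$ is identified with no other edge of $\Delta$, which Lemma 1 forbids. Otherwise $f$ defines a function
$$\alpha:Y\to X,\qquad \alpha(y)=f(y),\quad\alpha(y')=f^{-1}(y').$$
Thus $\alpha$ records the vertex to which the tip of each face is glued. It does not depend on the order of the two faces.

Each of the four functions $Y\to X$ comes from exactly one $f$. Indeed, choosing names so that $\alpha(y)=x$, we have:

| $\alpha$ | $f(x),f(x'),f(y)$ | permutation | edge identifications |
|---|---|---|---|
| constant | $y',\,x',\,x$ | $(x\ y'\ y)$ | $xy\sim xy'$ and $x'y\sim X\sim x'y'$ |
| bijective | $x',\,y',\,x$ | $(x\ x'\ y'\ y)$ | $x'y\sim xy'$ and $xy\sim X\sim x'y'$ |

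The second chain is encoded in the same way by a function $\beta:X\to Y$. By (2), orientability says precisely that
$$\alpha\text{ is constant}\iff i\text{ is odd},\qquad \beta\text{ is constant}\iff j\text{ is odd}.\tag{3}$$

Arrange the four edges other than $X$ and $Y$ in a square:
$$\begin{matrix}xy&xy'\\ x'y&x'y'\end{matrix}$$
By the table, a constant $\alpha$ pairs them by rows, a constant $\beta$ pairs them by columns, and a bijective $\alpha$ or $\beta$ pairs them by diagonals. Each of $X$ and $Y$ is simply attached to one of the pairs.

So there is one horizontal edge exactly when the two pairings differ, that is, when $\alpha$ and $\beta$ are not both bijective. By (3) and Lemma 1, **the lengths $i,j$ occur exactly when they are not both even.**

### Step 3. Name the vertices

Exchanging the chains if necessary, assume that $j$ is odd, so that $\beta$ is constant. Rename the vertices as follows:

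> Let $y$ be the value of $\beta$, let $x=\alpha(y)$, and let $x',y'$ be the other vertices of $X,Y$.

The only remaining datum is $\alpha(y')$. By (3), it is $x$ for odd $i$ and $x'$ for even $i$. Thus **the lengths determine the assembly**, which completes the classification.

An automorphism preserves $\Delta$ and, by connectedness, is determined by its restriction to $\Delta$. If it preserves each chain, then it respects $\alpha$ and $\beta$. It then fixes the four vertices just named, and so is the identity.

There is therefore at most one nontrivial automorphism. It must exchange the chains, which requires $i=j$. If $i=j$, both lengths are odd, so $\alpha\equiv x$ and $\beta\equiv y$. The permutation $(x\ y)(x'\ y')$ exchanges $\alpha$ and $\beta$, and by Step 1 it extends to an automorphism. By (R), the isometry groups are as claimed. ∎

## 5. A by-product: Dehn filling

On each cusp, use slope coordinates in which the edges of $T$ have slopes $0,1,\infty$.

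**Corollary** ([EFM, Theorem 1.6]). *Let $k\ge2$ be even. Filling any one cusp of the manifold in $\mathcal M_{k,k}$ along any slope in $\{-2,-\frac12,\frac13,\frac23,\frac32,3\}$ gives the manifold in $\mathcal M_{k,k-1}$ with $(i,j)=(0,k-1)$.*

*Proof.* We use the standard one-tetrahedron solid torus $V$ (see [JRT]), obtained by gluing face $012$ of a tetrahedron to face $123$, with vertices in that order. Its boundary is $T$, and it has no interior edges. Its meridian has intersection numbers $1,2,3$ with the three edges.

A slope $p/q$ is determined by its intersection numbers $|p|,|p-q|,|q|$ with the edges of $T$. The six listed slopes give the six orderings of $1,2,3$. By (S), we can identify $\partial V$ with $T$ so that the meridian is any chosen one of these slopes.

Truncating the apex of a block leaves $T\times[0,1]$. Dehn filling turns this into a solid torus bounded by $T$, whose meridian is the filling slope. All gluings to the rest of the assembly take place on $T$, so the filling amounts to replacing the block by $V$.

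The result is an orientable assembly with one plain tetrahedron, one horizontal edge, and chains of lengths $0$ and $k-1$. Lemma 1 and Theorem B identify it. ∎
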